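\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\LS}{\on{LocSys}_G}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\IndPerf}{\on{IndPerf}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\tr}{\on{tr}}
\newcommand{\gd}{\on{gd}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Fil}{\on{Fil}}
\newcommand{\LSym}{\on{LSym}}
\newcommand{\thick}{\on{thick}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\newcommand{\sfe}{\mathsf e}
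\newcommand{\sD}{\mathsf D}
\newcommand{\bk}{\Bbbk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\tG}{\widetilde G}
\newcommand{\oA}{\overline A}

\begin{document}

\title[The toy model for shtukas over any ring]{The toy model for shtukas over an arbitrary ring of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaitsgory, Kazhdan, Rozenblyum and Varshavsky realized categorical traces as global sections of a ``universal shtuka'' on the stack of local systems on a mapping torus, with coefficients of characteristic zero. We prove this, together with the S=T identity, for every split reductive group $G$ over every commutative ring, with no prime excluded. The main input is an excision theorem for perfect complexes on stacks of local systems. When the order of $\pi_1(G)_{\mathrm{tors}}$ is invertible, we also identify $\Rep(G)^{\otimes Y}$ with the category of ind-perfect complexes on $\LS(Y)$, for every space $Y$ with finitely many components and finitely generated fundamental groups. Finite generation, which plays no role in characteristic zero, cannot be dropped.
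\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to remove the assumption of characteristic zero from the toy model for shtukas constructed in \cite{GKRV}.

\ssec{The problem}

\sssec{}
Let $G$ be a split connected reductive group over a commutative ring $\sfe$. Let $Y$ be a space with an endomorphism $\phi$, and let $Y/\phi$ be its mapping torus. One thinks of $G$ as the dual group, of $Y$ as a curve, and of $\phi$ as the Frobenius.

The construction of \cite{GKRV} starts from a Hecke action, that is, an action of $\Rep(G)^{\otimes Y}$, on a dualizable category $\CM$, and from a compatible endofunctor $F$. It produces a sheaf on $\LS(Y/\phi)$ whose global sections are $\Tr(F,\CM)$. Thus functions on the stack of ``arithmetic'' local systems act on ``automorphic functions''. The S=T identity says that this action extends that of the Hecke operators.

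The argument has two halves. The first, \cite[Theorem 3.8.5]{GKRV}, compares two traces attached to a module over a rigid monoidal category, and holds over any $\sfe$. The second, \cite[Theorem 1.5.5]{GKRV}, brings in the stack of local systems, and needs $\sfe$ to be a field of characteristic zero.

\sssec{}
In characteristic $p$ the category $\QCoh(\pt/G)$ is not rigid unless $G$ is a torus; see \cite{HR}. The rigid categories at our disposal are
$$\Rep(G):=\IndPerf(\pt/G),\qquad \CC(Y):=\IndPerf(\LS(Y)).$$
There is no formal reason for $\IndPerf$ to turn fiber products into tensor products. A tensor product is computed by an infinite bar construction, and the cohomology of $G$ does not commute with such colimits. The difficulty is present even when $Y$ is a closed surface, since the structure sheaf of $\LS(Y/\phi)$ is then in general unbounded.

\ssec{What is proved here?}

\sssec{}
Let $N_G$ be the order of $\pi_1(G)_{\mathrm{tors}}$. We call a space $Y$ \emph{admissible} if at least one of the following holds:

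\smallskip
\noindent(I) $Y$ has a CW model with finite $2$-skeleton;

\smallskip
\noindent(II) $N_G$ is invertible in $\sfe$, and $Y$ has finitely many components, each with finitely generated fundamental group.

\smallskip
Nothing is assumed about cells of dimension $\geq 3$. In particular, finite complexes are admissible for all $G$ and $\sfe$. For $\CF\in\CC(Y)$ we write $\overline\CF$ for its image in $\CC(Y/\phi)$, and $H_\CF$ for its action on a module category. Our main result is:

\begin{thm}\label{t:main}
Let $G$ and $\sfe$ be arbitrary, and let $Y$ be admissible. Let $\CM$ be a dualizable DG category with an action of $\CC(Y)$, and let $F$ be an endofunctor of $\CM$ compatible with $\CC(\phi)$.

\smallskip
\noindent{\em(a)} There is a canonical isomorphism of algebras
$$\Tr(\CC(\phi),\CC(Y))\simeq\Gamma(\LS(Y/\phi),\CO).$$

\noindent{\em(b)} There is a canonical object $\on{Sht}\in\CC(Y/\phi)$ with isomorphisms
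$$\Tr(H_\CF\circ F,\CM)\simeq\Gamma(\LS(Y/\phi),\overline\CF\otimes\on{Sht})$$
of modules over the algebra in {\em(a)}, functorial in $\CF\in\CC(Y)$.

\smallskip
\noindent{\em(c) (S=T)} Let $y$ be a fixed point of $\phi$, and let $\gamma_y$ be the resulting loop in $Y/\phi$. For $V\in\Perf(\pt/G)$, let $V_y\in\CC(Y)$ be its pullback under evaluation at $y$. Then the function $\sigma\mapsto\tr(\sigma(\gamma_y),V)$ acts on the module in {\em(b)} as the Hecke operator induced by $H_{V_y}$.
\end{thm}

We deduce this from the following excision property.

\begin{thm}\label{t:excision}
For a diagram $Y_1\leftarrow Y_0\to Y_2$ of admissible spaces, the functor
\begin{equation}\label{e:excision}
\CC(Y_1)\underset{\CC(Y_0)}\otimes\CC(Y_2)\to\CC(Y_1\underset{Y_0}\sqcup Y_2)
\end{equation}
is fully faithful. It is an equivalence if the three spaces are connected, or if $N_G$ is invertible in $\sfe$.
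\end{thm}

\sssec{}
It remains to compare actions of $\CC(Y)$ with Hecke actions. Evaluation at the points of $Y$ defines a symmetric monoidal functor
\begin{equation}\label{e:integral}
\Rep(G)^{\otimes Y}\to\CC(Y).
\end{equation}

\begin{thm}\label{t:integral}\hfill

\noindent{\em(a)} Under condition {\em(II)}, the functor \eqref{e:integral} is an equivalence.

\smallskip
\noindent{\em(b)} Let $G=SL_2$, and let $\sfe$ be an algebraically closed field of odd characteristic. There is a connected countable $2$-dimensional complex $Y$ for which \eqref{e:integral} is not fully faithful, and for which the map $\Tr(\on{Id},\Rep(G)^{\otimes Y})\to\Gamma(\LS(Y\times S^1),\CO)$ is not an isomorphism.
\end{thm}

So under (II), Theorem \ref{t:main} has exactly the same input as the construction of \cite{GKRV}. If $N_G$ is not invertible, then \eqref{e:integral} fails to be an equivalence already for $Y=S^1$. This follows from a theorem of Fargues and Scholze (Theorem \ref{t:FS} below) by passing to a suitable geometric point of $\on{Spec}\sfe$. In that case an action of $\CC(Y)$ carries more information than a Hecke action. We do not discuss how to construct actions on automorphic sheaves.

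\ssec{Relation to earlier work}

\sssec{}
In characteristic zero, excision is due to Ben-Zvi, Francis and Nadler \cite{BFN} for finite complexes, and to \cite{GKRV} in general. The theory with $\overline{\mathbb Q}_\ell$-coefficients was developed in \cite{AGKRRV}.

The closest integral results are those of Fargues and Scholze \cite[Sect. VIII.5]{FS}. At primes not dividing $N_G$, they treat free groups, derived fibers of equivariant maps to $G$ (which corresponds to attaching a $2$-cell), and discretized Weil groups. We use their theorem on $G/G$ as a black box. We also borrow two of their ideas: the use of good filtration dimension on $\Rep(G)$, and the criterion for generation in Lemma \ref{l:retract}.

\sssec{}
Three further ingredients are needed. Primes dividing $N_G$ are handled by working over $G^n/G$ rather than over $\pt/G$. Infinite complexes are handled by a uniformity statement, Proposition \ref{p:confined}. Cells of dimension $\geq3$ are handled by the following estimate, where $\fg=\on{Lie}(G)$.

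\begin{thm}\label{t:wedge}
For every split reductive group $G$ over $\BZ$ and every $i\geq0$, the module $\bigwedge^i\fg^*$ has good filtration dimension at most $i$.
\end{thm}

For simply connected groups in good characteristic, the bound $i-1$ is known for $i\geq1$; see \cite{AJ,AH}. That bound forces $\on{Sym}(\fg^*)$ to have a good filtration, which fails in general at torsion primes \cite{To}. We replace $\fg$ by the first congruence subgroup of $G[\![t]\!]$, to which Mathieu's method of canonical Frobenius splittings \cite{Ma} applies in all characteristics.

\ssec{Organization of the paper}

In Sect.~\ref{s:good} we prove Theorem \ref{t:wedge}. Sect.~\ref{s:free} treats the stacks $G^n/G$. In Sect.~\ref{s:cells} we attach cells, and compute $\CC(Y)$ for connected $Y$. In Sect.~\ref{s:trace} we deduce Theorems \ref{t:main}, \ref{t:excision} and \ref{t:integral}(a). The counterexample is constructed in Sect.~\ref{s:counter}.

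\ssec{Notation and conventions}

We follow \cite{GKRV} for DG categories and traces. Tensor products and stacks are derived; derived stacks are built from animated rings, and $\LS(Y)=\on{Maps}(Y,\pt/G)$. Perfect complexes are the dualizable objects of $\QCoh$. We write $\Gamma$ for the continuous functor $\Hom(\CO,-)$ on $\IndPerf$; on perfect complexes it is the usual functor of derived global sections.

We index t-structures homologically. An object $X$ is \emph{truncated} if $X\simeq\tau_{\leq m}X$ for some $m$, and \emph{bounded below} if it is $m$-connective for some $m$. We write $\thick(-)$ and $\langle-\rangle$ for the thick and the localizing subcategory generated by a family of objects. The augmentation ideal of an augmented algebra $A$ is denoted $A^+$.

\section{Exterior powers of the coadjoint representation}\label{s:good}

In this section we recall the notion of good filtration dimension and prove Theorem \ref{t:wedge}.

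\ssec{Good filtration dimension}

\sssec{}
Let $\bk$ be a field or a localization of $\BZ$, and let $H$ be a split reductive group over $\bk$. Let $\Delta(\lambda)$ and $\nabla(\lambda)$ be its Weyl and dual Weyl modules. For $X\in\Rep(H)$ set
$$\gd(X):=\sup\{i\mid H^i\Gamma(X\otimes\nabla(\lambda))\neq0\text{ for some dominant }\lambda\}.$$
The following facts are standard; see \cite[II.4 and II.B]{Ja} and \cite[Sect. VIII.5]{FS}.

\begin{lem}\label{l:gd}\hfill

\noindent{\em(a)} The objects with $\gd\leq0$ are those generated from the $\nabla(\lambda)$ by colimits and extensions. An object with $\gd\leq-j$ is $j$-connective, and one with $\gd=-\infty$ is zero.

\noindent{\em(b)} $\gd(X\otimes X')\leq\gd(X)+\gd(X')$.

\noindent{\em(c)} Compact objects have $\gd<\infty$.

\noindent{\em(d)} The limit of a tower of objects with $\gd\leq j$ has $\gd\leq j+1$.

\noindent{\em(e)} For the conjugation action, $\gd(\CO(H))\leq0$.
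\end{lem}

Indeed, the two families of modules generate $\Rep(H)$ and are dual exceptional collections. So every $X$ has an exhaustive increasing filtration with layers $\nabla(\lambda)\otimes\Hom(\Delta(\lambda),X)$. This gives (a) and (c), and (d) is the Milnor sequence. Points (b) and (e) follow from the tensor product theorem \cite{Ma} and the good filtration of $\CO(H)$ as an $H\times H$-module.

\sssec{}\label{sss:bar}
We will apply (b) to bar constructions. A relative tensor product $X\otimes_AX'$ is a colimit of the objects $X\otimes A^{\otimes j}\otimes X'$. If $A$ is augmented, it has an exhaustive increasing filtration with layers $X\otimes(A^+[1])^{\otimes j}\otimes X'$, $j\geq0$. In particular, for $\on{Bar}(A):=\one\otimes_A\one$ and $r\geq0$,
$$\gd(A^+)\leq-r\quad\Longrightarrow\quad\gd(\on{Bar}(A)^+)\leq-r-1.$$

\ssec{The congruence subgroup}

In this subsection $G$ is almost simple and simply connected, over an algebraically closed field $k$ of characteristic $p>0$.

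\sssec{}
Set $K:=\ker(G[\![t]\!]\to G)$, with $G$ acting by conjugation. Loop rotation grades $\CO(K)$, with finite-dimensional pieces $\CO(K)_n$. As a graded algebra it is polynomial, and its module of indecomposables has one copy of $\fg^*$ in each degree $j\geq1$.

\begin{prop}\label{p:K}
Each $\CO(K)_n$ has a good filtration.
\end{prop}

\begin{proof}
The ind-scheme $K^{\rm pol}:=\ker(G[t]\to G)$ is open in the affine Grassmannian $G(\!(t^{-1})\!)/G[\![t^{-1}]\!]$. The latter is the union, as an ind-scheme, of its $G[\![t^{-1}]\!]$-stable Schubert varieties $S$, and affine Schubert varieties are normal \cite{Fa,PR}. Hence there is an Iwahori-equivariant map $\pi$ from a Bott--Samelson variety to $S$ with $\pi_*\CO=\CO_S$.

Bott--Samelson varieties have canonical Frobenius splittings; see \cite[Prop. 4.1.17]{BK}, and \cite[Sect. 2]{Ka} for Kac--Moody groups. Here ``canonical'' means invariant under the maximal torus and killed by the divided powers $e_\alpha^{(j)}$, $j\geq p$, for simple $\alpha$; we need only the simple roots of $G$. Such a splitting descends to $S$ and restricts to $S^\circ:=S\cap K^{\rm pol}$. By Mathieu's theorem \cite[Theorem 4.2.13]{BK}, the ring of functions on a canonically split $G$-variety has a good filtration. So $\CO(S^\circ)$ and its graded pieces have one.

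The graded map $\CO(K)\to\CO(S^\circ)$ is surjective, since the target is generated by Taylor coefficients of matrix entries. It remains to show that it is injective in degree $n$ for large $S$.

A nonzero $f\in\CO(K)_n$ is a function on the irreducible variety $\ker(G(k[t]/t^{n+1})\to G)$. So it is nonzero on some point with values in an Artin local ring $R$, supported at the identity. The surjection
$$R[t]\to R[t]/t^{n+1}\times_{k[t]/t^{n+1}}k[t]$$
has nilpotent kernel. As $G$ is smooth, our point lifts to $K^{\rm pol}(R)$, hence to some $S^\circ(R)$. Since $\CO(K)_n$ is finite-dimensional, one $S$ works for all $f$.
\end{proof}

\sssec{}
Let $\sD^n$ denote the $n$-th divided power. We claim:

\begin{prop}\label{p:divided}
For $n\geq1$ we have $\gd(\sD^n(\fg^*)[2n])\leq-1$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ we have $\fg^*=\CO(K)_1$. If $n$ is not a power of $p$, then $p\nmid\binom na$ for some $0<a<n$. So $\sD^n$ is a summand of $\sD^a\otimes\sD^{n-a}$, and we are done.

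Let $n>1$ be a power of $p$. Let $B(K)$ be the degree $n$ part of $\on{Bar}(\on{Bar}(\CO(K)))$. By Sect.~\ref{sss:bar} and Proposition \ref{p:K}, it is compact and has $\gd\leq-2$.

Let $W$ be the module of indecomposables of $\CO(K)$. The homology of the first bar construction is $\bigwedge W$. Moreover, $\on{Tor}^{\bigwedge W}(k,k)$ is the sum of the $\sD^m(W)$, placed in bidegree $(m,m)$. So the second bar construction has $\pi_{2m}=\sD^m(W)$, functorially, and no odd homology. The Postnikov layers of $B(K)$ are therefore sums of the objects
\begin{equation}\label{e:layers}
\bigotimes_{j\geq1}\sD^{m_j}(\fg^*)[2m_j],\qquad\sum_jjm_j=n.
\end{equation}

Consider the subgroup $K':=\ker(G[\![t^p]\!]\to G)$ of $K$. It is isomorphic to $K$, with the grading multiplied by $p$, so $\gd(B(K'))\leq-2$. Hence the fiber $\Phi$ of the restriction map $B(K)\to B(K')$ has $\gd\leq-1$.

On homology, restriction is the projection onto the terms \eqref{e:layers} with $m_j=0$ for all $j$ prime to $p$. The other terms make up $\Phi$. Since $n$ is a power of $p$, only one of them has a single nontrivial factor, namely the top layer $\sD^n(\fg^*)[2n]$. The rest have at least two nontrivial factors, each with $m_j<n$, and so have $\gd\leq-2$ by induction. We conclude by the fiber sequence $\sD^n(\fg^*)[2n]\to\Phi\to\tau_{<2n}\Phi$.
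\end{proof}

\ssec{Proof of Theorem \ref{t:wedge}}

\sssec{}
The complex $\Gamma(\bigwedge^i\fg^*\otimes\nabla(\lambda))$ is perfect over $\BZ$ and commutes with base change. So we may work over $\overline{\mathbb F}_p$.

Suppose first that $G$ is almost simple and simply connected. For $i\geq 1$, the Koszul complex resolves $\bigwedge^i\fg^*$ by the modules $\sD^j(\fg^*)\otimes\bigwedge^{i-j}\fg^*$, placed in homological degree $j-1$, for $1\leq j\leq i$. By Proposition \ref{p:divided} and induction on $i$,
$$\gd\bigl({\textstyle\bigwedge^i}\fg^*\bigr)\leq\max_j\bigl((2j-1)+(i-j)-(j-1)\bigr)=i.$$

\sssec{}
The bound passes to products of groups. It then passes to groups whose derived group $G'$ is simply connected. Indeed, $\gd$ can be tested on $G'$, and $\fg^*$ is an extension of $\on{Lie}(G')^*$ by a trivial module.

In general, choose a central extension
\begin{equation}\label{e:z}
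1\to Z\to\tG\to G\to1,
\end{equation}
where $Z$ is a split torus and $\tG$ has simply connected derived group. Then $\bigwedge^i\fg^*$ has a right resolution with $\bigwedge^{i-j}\on{Lie}(\tG)^*\otimes\on{Sym}^j(\on{Lie}(Z)^*)$ in cohomological degree $j$. This gives the bound $(i-j)+j=i$. \qed

\section{Sheaves on $G^n/G$}\label{s:free}

The aim of this section is to exhibit a large class of ind-perfect complexes on $G^n/G$ that are determined by their images in $\QCoh$.

\ssec{Complete objects}

\sssec{}
Let $\CX$ be the quotient of a smooth affine $\bk$-scheme by a split reductive group. Then $\Perf(\CX)$ is the bounded coherent category, so $\IndPerf(\CX)$ has a t-structure. The symmetric monoidal functor
$$\Psi:\IndPerf(\CX)\to\QCoh(\CX)$$
is t-exact and is an equivalence on truncated objects. Its target is left complete. Let $\Psi^R$ be its right adjoint, which is lax monoidal but need not be continuous.

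We call $X$ \emph{complete} if $X\to\Psi^R\Psi(X)$ is an isomorphism. Complete objects form a thick subcategory, which contains the truncated objects and is stable under tensoring with compact objects. For an algebra $A$, the adjunction lifts to modules, so $\Psi$ is fully faithful on complete $A$-modules.

\begin{lem}\label{l:retract}
Let $A$ be a commutative algebra in $\IndPerf(\CX)$, and let $M$ be a dualizable $\Psi(A)$-module. Suppose that there are $A$-modules $X,X'$ with $\Psi(X)\simeq M$ and $\Psi(X')\simeq M^\vee$, such that $X\otimes_AX'$ is complete. Then $M$ is a retract of $\Psi(P)$ for a compact $A$-module $P$.
\end{lem}

\begin{proof}
By completeness, the coevaluation of $M$ lifts to a map $\one\to X\otimes_AX'$. As $\one$ is compact, this map factors through $P\otimes_AX'$ for some compact $P\to X$. Applying $\Psi$ gives a section of $\Psi(P)\to M$.
\end{proof}

\ssec{The unit section}

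\sssec{}
Until the end of Sect.~\ref{s:trace} we work in one of two settings, matching the two conditions of admissibility:

\smallskip
\noindent(I) $\bk=\BZ$, and $\tG$, $Z$ are as in \eqref{e:z};

\smallskip
\noindent(II) $\bk=\BZ[1/N_G]$, $\tG=G$ and $Z=1$.

\smallskip
In both, $N_{\tG}$ is invertible in $\bk$, and $\sfe$ is a $\bk$-algebra. In this section and the next, everything is over $\bk$ unless $\sfe$ is indicated; the category $\CC(Y)$ is always over $\sfe$. We use the following result of \cite[Sect. VIII.5]{FS}.

\begin{thm}[Fargues--Scholze]\label{t:FS}
Let $H$ be a connected reductive group over an algebraically closed field $k$, acting on itself by conjugation. The skyscraper at the unit lies in the thick subcategory of $\Perf(H/H)$ generated by pullbacks from $\Perf(\pt/H)$ if and only if $N_H$ is invertible in $k$.
\end{thm}

\begin{cor}\label{c:unit}
The augmentation module $\bk$ is compact in $\CO(\tG)\mmod(\Rep(G))$.
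\end{cor}

\begin{proof}
As $\Rep(G)$ is a direct summand of $\Rep(\tG)$, we may work in the latter. Set $X:=\bk\otimes_{\CO(\tG)}\bk$. The complex $\Psi(X)$ is perfect, so $\Psi^R\Psi(X)$ is compact, and the cone $C$ of $X\to\Psi^R\Psi(X)$ is killed by $\Psi$.

Let $k$ be an algebraically closed field over $\bk$. By Theorem \ref{t:FS}, $X\otimes k$ is compact in $\Rep(\tG_k)$. So $C\otimes k$ is compact and killed by $\Psi$, hence zero. As this holds for all $k$, we get $C=0$.

The dual of $\bk$ over $\CO(\tG)$ is $\bk[-\dim\tG]$. So Lemma \ref{l:retract} makes $\bk$ a retract of $\Psi(P)$ with $P$ compact. Both $\bk$ and $P$ are truncated, so $\bk$ is a retract of $P$.
\end{proof}

\ssec{Generators}

\sssec{}
Fix $n\geq0$. Set $O:=\CO(\tG^n)$ and $H:=G\times Z^n$, where $G$ acts on $\tG^n$ by conjugation and $Z^n$ by translation. Then $\tG^n/H=G^n/G$ and $\gd(O)\leq0$. Set
$$\CA_n:=\IndPerf(G^n/G).$$
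In the next statement it is important that $R$ may be singular and noncommutative.

\begin{prop}\label{p:bimodule}
Let $R$ be a $\bk$-algebra that is finite as a module over a finitely generated central subalgebra. Let $P$ be a finitely generated $H$-equivariant $O\otimes R$-module. Then, in $(O\otimes R)\mmod(\Rep(H))$, we have $P\in\thick(O\otimes V\otimes E)$, where $V$ runs over $\Perf(\pt/H)$ and $E$ over finitely generated $R$-modules.
\end{prop}

\begin{proof}
The diagonal of $\tG^n$ is the preimage of the unit under $(g,h)\mapsto g^{-1}h$. This map is $H$-equivariant, with $Z^n$ acting trivially on the target, and it is isomorphic to a projection. By Corollary \ref{c:unit}, $O$ is a compact $O\otimes O$-module in $\Rep(H)$. Hence
$$P\simeq O\otimes_OP\in\thick(O\otimes V\otimes P),$$
where on the right $O$ acts on the first factor and $R$ on the last.

Write $P$ as a filtered union of $H$-stable finitely generated $R$-submodules $P_\alpha$. Each has finitely many weights. If $\lambda$ is a maximal one, the map $\Delta(\lambda)\otimes P_\alpha^\lambda\to P_\alpha$ is an isomorphism in weight $\lambda$. By induction on the finite saturated set spanned by the weights, $P_\alpha\in\thick(V\otimes E)$.

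The ring $O\otimes R$ is Noetherian, so coherent equivariant modules have resolutions by modules of the form $O\otimes R\otimes V$. Therefore maps out of them commute with uniformly truncated filtered colimits. Consequently, the truncated objects of our category are the same as those of the ind-completion of its bounded coherent subcategory. In that ind-completion $P$ is compact, and we have shown that it lies in the localizing subcategory generated by the compact objects $O\otimes V\otimes E$. So it lies in the thick subcategory they generate.
\end{proof}

Taking $R=\bk$, we obtain:

\begin{cor}\label{c:free}
We have $\CA_n\simeq O\mmod(\Rep(H))$. In particular, $\CA_m\otimes_{\Rep(G)}\CA_n\simeq\CA_{m+n}$.
\end{cor}

\sssec{}
We define $\gd$ on $\CA_n$ by passing to the underlying object of $\Rep(H)$. Since $\gd(O)\leq0$, it is finite on compact objects, subadditive for the tensor product of $\CA_n$, and not raised by pullback from $\Rep(G)$.

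We say that a tower $(X_j)$ under $X$ \emph{approximates} $X$ if $\gd(\on{fib}(X\to X_j))\to-\infty$.

\begin{lem}\label{l:tower}\hfill

\noindent{\em(a)} An object approximated by a tower of complete objects is complete.

\noindent{\em(b)} Let $M=\Fil^0\leftarrow\Fil^1\leftarrow\cdots$ be a filtration in $\QCoh(G^n/G)$ whose terms have connectivity tending to $\infty$. Suppose that $\gr^m\simeq\Psi(Q_m)$, with $Q_m$ complete and $\gd(Q_m)\leq a_m$, where $a_m$ decreases to $-\infty$. Then $\gd(\Psi^R\Fil^m)\leq a_m+1$, and $\Psi\Psi^R(M)\simeq M$.
\end{lem}

\begin{proof}
(a) The tower of fibers has zero limit by Lemma \ref{l:gd}(a,d). Its image under $\Psi$ is increasingly connective, so it has zero limit by left completeness. Thus
$$X\simeq\lim X_j\simeq\lim\Psi^R\Psi(X_j)\simeq\Psi^R\Psi(X).$$

(b) We have $\Psi^R\Fil^m\simeq\lim_j\Psi^R(\Fil^m/\Fil^j)$, and the terms are extensions of $Q_m,\dots,Q_{j-1}$. This gives the bound. The counit is an isomorphism on $M/\Fil^m$, so its cone on $M$ equals its cone on $\Fil^m$. The latter becomes arbitrarily connective, so the cone vanishes.
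\end{proof}

\ssec{Confined objects}

\sssec{}
We call $X\in\CA_n$ \emph{confined} if $\gd(X)<\infty$ and $X\in\langle P\rangle$ for a single compact $P\in\CA_n$. Confined objects form a thick subcategory closed under tensor products. They may be unbounded, and they need not satisfy any finiteness condition. Nevertheless:

\begin{prop}\label{p:confined}\hfill

\noindent{\em(a)} Confined objects are complete.

\noindent{\em(b)} If $M$ is a perfect complex on $(G^n/G)_\sfe$, then $\Psi^R(M)$ is confined.
\end{prop}

\begin{proof}
If $E$ is a bounded below complex of $\bk$-modules and $V$ is compact, then $O\otimes V\otimes E$ is complete. Indeed, it is approximated by the truncated objects $O\otimes V\otimes\tau_{\leq j}E$.

(a) Every compact object of $\Rep(H)$ lies in $\thick(T)$ for some tilting module $T$, that is, a finite free module with $\gd(T)\leq0$ and $\gd(T^\vee)\leq0$; see \cite[II.E]{Ja}. So a confined $X$ lies in $\langle O\otimes T\rangle$ for such a $T$.

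The algebra $R:=\on{End}(O\otimes T)=\Gamma(O\otimes T\otimes T^\vee)$ is discrete by Lemma \ref{l:gd}. By \cite{Se}, it is finite over the finitely generated algebra $O^H$. Morita theory gives
$$X\simeq(O\otimes T)\otimes_RE',\qquad E':=\Gamma(T^\vee\otimes X),$$
and $E'$ is bounded below because $\gd(X)<\infty$. Apply Proposition \ref{p:bimodule} to the $O\otimes R^{\rm op}$-module $O\otimes T$. We obtain
$$X\in\thick\bigl(O\otimes V\otimes(E\otimes_RE')\bigr),$$
so $X$ is complete.

(b) Write $M=M_1\otimes_{\sfe_1}\sfe$, with $\sfe_1\subset\sfe$ finitely generated and $M_1$ perfect. Apply Proposition \ref{p:bimodule}, with $R=\sfe_1$, to the homology of $M_1$. It shows that $\Psi^R(M_1)\otimes_{\sfe_1}\sfe$ is confined. By (a), this object is $\Psi^R(M)$.
\end{proof}

\section{Attaching cells}\label{s:cells}

In this section we show that for connected admissible $Y$, the category $\CC(Y)$ is obtained from the categories $\CA_n$ by a colimit procedure.

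\ssec{The statement}

\sssec{}
The category of pointed connected spaces is freely generated under sifted colimits by finite wedges of circles. Let $\CB$ be the sifted-colimit-preserving extension of the functor $\bigvee_nS^1\mapsto\CA_n$, with values in symmetric monoidal DG categories under $\Rep(G)$. By Corollary \ref{c:free} and \cite[Prop. 5.5.8.15]{Lu}, $\CB$ preserves all colimits.

\begin{thm}\label{t:connected}
For $Y$ pointed, connected and admissible, the tautological functor $\CB(Y)\otimes_\bk\sfe\to\CC(Y)$ is an equivalence.
\end{thm}

\sssec{}\label{sss:cells}
From now on, spaces are CW complexes with one vertex and finitely many edges, and in setting (I) with finitely many $2$-cells. If $Y$ has $n$ edges, then
$$\CB(Y)\simeq A_Y\mmod(\CA_n)$$
for a commutative algebra $A_Y\in\CA_n$, built cell by cell as follows. Here we use that $A\mapsto A\mmod(\CA_n)$ is fully faithful and preserves colimits \cite[Prop. 2.3.11]{GKRV}.

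Let $i:\pt/G\to G/G$ be the unit section. The functor $i^*$ is essentially surjective, so $\Rep(G)\simeq i_*\one\mmod(\CA_1)$. Attaching a $2$-cell along a word $w$ therefore replaces $A_Y$ by $A_Y\otimes w^*i_*\one$. The algebra
$$w^*i_*\one\simeq O\otimes_{\CO(\tG)}\CO(Z)$$
is compact and has $\gd\leq0$. In particular, $A_{S^2}=i^*i_*\one$ is a compact object of $\Rep(G)$ with $\pi_j=\bigwedge^j\fg^*$.

Attaching a cell of dimension $c\geq3$ replaces $A_Y$ by
\begin{equation}\label{e:cell}
A_Y\otimes_{A_{S^{c-1}}}\one.
\end{equation}
In particular, $A_{S^c}=\on{Bar}(A_{S^{c-1}})$. In setting (II), attaching a $2$-cell also has the form \eqref{e:cell}, with $\CO(G)\in\Rep(G)$ in place of $A_{S^{c-1}}$.

It follows that $\gd(A_Y)\leq0$. The same recursion describes the affine morphism $\LS(Y)\to G^n/G$. So $\Psi(A_Y)$ is the direct image of the structure sheaf, and on compact objects the functor in Theorem \ref{t:connected} is induced by $\Psi$.

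\ssec{Spheres}

Set $d:=\max(1,\dim G)$. The next lemma is the only place where Theorem \ref{t:wedge} is used.

\begin{lem}\label{l:spheres}
Let $c\geq3$.

\noindent{\em(a)} The commutative algebra $A_{S^c}$ has a decreasing multiplicative filtration with $\Fil^0=A_{S^c}$, $\gr^0=\one$, all $\gr^m$ compact, and $\gd(\Fil^m)\leq-m/d$.

\noindent{\em(b)} The derived symmetric power $\LSym^m(\fg^*[c-1])$ is perfect and has $\gd\leq-m/d$.
\end{lem}

\begin{proof}
Consider filtered objects with $\gd(\Fil^m)\leq-m/d$ for all $m\in\BZ$. This class contains the unit and is closed under colimits, extensions and tensor products.

Filter $A:=A_{S^2}$ by $\Fil^m=\tau_{\geq m}A$. By Theorem \ref{t:wedge} all these terms have $\gd\leq0$, and they vanish for $m>d$. So $A^+[1]$ lies in our class. By Sect.~\ref{sss:bar}, so do $\on{Bar}(A)$ and its iterated bar constructions, formed in filtered objects. At each stage only the layers with $j\leq m$ contribute to $\gr^m$, which is therefore compact. This proves (a).

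For (b), apply the same argument to the graded algebra $\LSym(\fg^*[1])=\bigoplus_j\bigwedge^j\fg^*[j]$. Its iterated bar constructions are compact in each degree, so they may be computed in $\QCoh(\pt/G)$. There they are the algebras $\LSym(\fg^*[c-1])$.
\end{proof}

\ssec{A class of modules}

\sssec{}
Set $\oA:=\pi_0(A_Y)$. We call an $A_Y\otimes\sfe$-module \emph{basic} if it is obtained by restriction from an $\oA\otimes\sfe$-module, and is confined as an object of $\CA_n$.

Let $\CT(Y)$ be the smallest thick subcategory of $(A_Y\otimes\sfe)\mmod(\CA_n)$ that contains the basic modules, and contains every module approximated by a tower of its objects. By Proposition \ref{p:confined}(a) and Lemma \ref{l:tower}(a), objects of $\CT(Y)$ are complete and have $\gd<\infty$.

\begin{prop}\label{p:base change}
Let $Y'$ be obtained from $Y$ by attaching any set of cells of dimension $\geq3$. Then the functor $A_{Y'}\otimes_{A_Y}-$ sends $\CT(Y)$ to $\CT(Y')$.
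\end{prop}

Note that $Y$ and $Y'$ have the same $\oA$, so restriction sends $\CT(Y')$ to $\CT(Y)$.

\begin{proof}
The functor does not raise $\gd$, so it suffices to treat a basic module $P$.

\smallskip
\noindent\emph{Step 1: finitely many cells.} By induction we may assume that there is one cell, of dimension $c$. The map $A_{S^{c-1}}\to\oA$ factors through $\pi_0(A_{S^{c-1}})=\one$. Hence
$$A_{Y'}\otimes_{A_Y}\oA\simeq\oA\otimes A_{S^c},\qquad A_{Y'}\otimes_{A_Y}P\simeq P\otimes A_{S^c}.$$
By Lemma \ref{l:spheres}(a), the last module is approximated by the modules $P\otimes(A_{S^c}/\Fil^m)$. These are finite extensions of basic modules.

\smallskip
\noindent\emph{Step 2: the general case.} Write $Y'$ as the filtered union of subcomplexes $Y_\alpha\supset Y$ with finitely many additional cells. Set
$$B_\alpha:=\Psi(A_{Y_\alpha}\otimes_{A_Y}\oA),\qquad X_\alpha:=A_{Y_\alpha}\otimes_{A_Y}P.$$
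By Step 1, $X_\alpha\simeq\Psi^R(B_\alpha\otimes_{\oA}\Psi(P))$. We will filter $X_\alpha$ with bounds that do not depend on $\alpha$.

The animated $\oA$-algebra $B_\alpha$ has $\pi_0=\oA$. The derived powers of its augmentation ideal form a filtration with
$$\gr^m=\LSym^m_{\oA}(L_\alpha),\qquad L_\alpha:=\oA\otimes_{B_\alpha}\mathbb L_{B_\alpha/\oA}.$$
By Quillen's convergence theorem \cite[Sect. 6]{Qu}, $\Fil^m$ is $m$-connective. The filtration is functorial and commutes with base change in $\oA$, so it makes sense on our stacks.

By \eqref{e:cell}, $L_\alpha$ is a finite extension of objects $\oA\otimes\fg^*[c-1]$ with $c\geq3$, one for each cell. So $\gr^m$ is a finite extension of objects $\oA\otimes W$, where
$$W=\bigotimes_s\LSym^{m_s}(\fg^*[c_s-1]),\qquad\sum_sm_s=m.$$
By Lemma \ref{l:spheres}(b), $W$ is perfect and $\gd(W)\leq-m/d$. Its weights are sums of $m$ weights of $\fg^*$. Hence $W\in\thick(V_m)$ for a compact $V_m\in\Rep(G)$ that depends only on $m$.

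Tensor the filtration with $\Psi(P)$ and apply $\Psi^R$. By Lemma \ref{l:tower}(b), we get a filtration of $X_\alpha$, functorial in $\alpha$, with
$$\gd(\Fil^mX_\alpha)\leq\gd(P)-m/d+1.$$
Its layers are $\oA\otimes\sfe$-modules whose underlying objects lie in $\langle P\otimes V_m\rangle$. Both properties pass to the colimit over $\alpha$, taken in $\CA_n$. Thus $A_{Y'}\otimes_{A_Y}P$ has a filtration with basic layers and with $\gd(\Fil^m)\to-\infty$.
\end{proof}

\ssec{Perfect complexes}

We claim:

\begin{prop}\label{p:perfect}\hfill

\noindent{\em(a)} The module $A_Y\otimes\sfe$ belongs to $\CT(Y)$.

\noindent{\em(b)} For a perfect complex $M$ on $\LS(Y)_\sfe$, we have $\Psi^R(M)\in\CT(Y)$ and $\Psi\Psi^R(M)\simeq M$.
\end{prop}

\sssec{}
Choose a finite subcomplex $Y_f\subset Y$ of dimension $\leq2$, containing the $1$-skeleton, with $\pi_0(A_{Y_f})=\oA$. In setting (I) we take the whole $2$-skeleton. In setting (II) such a subcomplex exists because $O$ is Noetherian. Set
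$$S:=A_Y\otimes_{A_{Y_f}}\oA,\qquad C:=\oA\otimes_S\oA.$$
These are augmented $\oA$-algebras.

Let $\mathcal D_j$ be the class of $\oA$-modules generated under colimits and extensions by the $\oA\otimes W$, where $W\in\Rep(G)$ and $\gd(W)\leq-j$. Then $\mathcal D_j\otimes_{\oA}\mathcal D_{j'}\subset\mathcal D_{j+j'}$. Moreover, tensoring over $\oA$ with an object of $\mathcal D_j$ lowers $\gd$ by at least $j$.

Every cell outside $Y_f$ is attached as in \eqref{e:cell}, along an augmented algebra of $\Rep(G)$ with $\gd\leq0$. By Sect.~\ref{sss:bar}, $S^+\in\mathcal D_1$. Therefore $C^+\in\mathcal D_2$, and the $m$-th tensor power $J_m$ of $S^+$ over $S$ lies in $\mathcal D_m$.

\sssec{}
Any $S$-module $X$ has the decreasing filtration $J_m\otimes_SX$. If $P:=\oA\otimes_SX$, the layers are the $\oA$-modules
$$Q_m(P):=(C^+[-1])^{\otimes m}\otimes_{\oA}P,$$
with tensor powers over $\oA$. The same holds for $\Psi(S)$-modules. We claim that for basic $P$,
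\begin{equation}\label{e:Q}
Q_m(P)\in\CT(Y)\quad\text{and}\quad\gd(Q_m(P))\leq\gd(P)-m.
\end{equation}
The inequality follows from $C^+\in\mathcal D_2$. For the first assertion, note that $C\simeq A_{Y'}\otimes_{A_Y}\oA$, where
$$Y':=Y\underset{Y\sqcup_{Y_f}Y}\sqcup Y\simeq(Y\times S^1)\underset{Y_f\times S^1}\sqcup Y_f.$$
This space is obtained from $Y$ by attaching one cell of dimension $c+1\geq3$ for each $c$-cell outside $Y_f$. Apply Proposition \ref{p:base change} to the union of $m$ copies of $Y'$ along $Y$. We find that $C^{\otimes m}\otimes_{\oA}P\in\CT(Y)$. The module $Q_m(P)[m]$ is a direct summand of it, which proves \eqref{e:Q}.

\begin{proof}[Proof of Proposition \ref{p:perfect}]
The algebra $A_{Y_f}$ is compact in $\CA_n$. As a module over itself, it is thus a finite extension of shifts of discrete coherent $\oA$-modules $N$.

(a) It suffices to treat $X:=(A_Y\otimes\sfe)\otimes_{A_{Y_f}}N\simeq S\otimes_{\oA}P$, where $P:=N\otimes\sfe$ is basic. We have $J_m\otimes_SX\simeq J_m\otimes_{\oA}P$, which has $\gd\leq\gd(P)-m$. The layers lie in $\CT(Y)$ by \eqref{e:Q}, so $X\in\CT(Y)$.

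(b) It suffices to prove both assertions for $M_N:=M\otimes_{\Psi(A_{Y_f})}N$. This is a bounded below $\Psi(S)\otimes\sfe$-module, with
$$\oA\otimes_{\Psi(S)}M_N\simeq M\otimes_{\Psi(A_Y)\otimes\sfe}(N\otimes\sfe).$$
Since $G^n$ is regular, $N\otimes\sfe$ is perfect on $(G^n/G)_\sfe$. As $M$ is perfect, the same is true of the displayed object. By Proposition \ref{p:confined}(b), it equals $\Psi(P)$ for a basic $P$.

The filtration $\Psi(J_m)\otimes_{\Psi(S)}M_N$ is increasingly connective and has layers $\Psi(Q_m(P))$. By \eqref{e:Q}, Lemma \ref{l:tower}(b) applies. It shows that $\Psi\Psi^R(M_N)\simeq M_N$, and that $\Psi^R(M_N)$ is approximated by finite extensions of the $Q_m(P)$.
\end{proof}

\ssec{Proof of Theorem \ref{t:connected}}

\sssec{}
By Proposition \ref{p:perfect}(a), all compact $A_Y\otimes\sfe$-modules are complete. So the functor is fully faithful.

Let $M$ be a perfect complex on $\LS(Y)_\sfe$, and set $X:=\Psi^R(M)$ and $X':=\Psi^R(M^\vee)$. By Proposition \ref{p:perfect}(b) and Lemma \ref{l:retract}, essential surjectivity will follow once we show that $X\otimes_{A_Y\otimes\sfe}X'$ is complete.

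\sssec{}
First, $X\otimes_\sfe X'$ is complete for any $X,X'\in\CT(Y)$; the tensor product is that of $\sfe$-modules in $\CA_n$. If both modules are basic, it is a colimit of the objects $X\otimes\sfe^{\otimes j}\otimes X'$, hence confined. The general case follows, one variable at a time, from Lemma \ref{l:tower}(a) and the inequality $\gd(X\otimes_\sfe X')\leq\gd(X)+\gd(X')$.

Let $Y''$ be the union of two copies of $Y$ along the $1$-skeleton, so that $A_{Y''}=A_Y\otimes A_Y$. Then $X\otimes_\sfe X'$ is a complete $A_{Y''}\otimes\sfe$-module, and its image under $\Psi$ is perfect. By Proposition \ref{p:perfect}(b), it lies in $\CT(Y'')$.

Up to homotopy, the fold map $Y''\to Y$ attaches one cell of dimension $c+1$ for each cell of $Y$ of dimension $c\geq2$. Hence, by Proposition \ref{p:base change}, the module
$$X\otimes_{A_Y\otimes\sfe}X'\simeq A_Y\otimes_{A_{Y''}}(X\otimes_\sfe X')$$
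is complete. \qed

\section{Excision and the shtuka construction}\label{s:trace}

We now derive the positive results stated in the introduction. Categories and their tensor products are taken over $\sfe$. Note that admissible spaces are closed under finite colimits.

\ssec{Disjoint unions, and the proof of Theorem \ref{t:integral}(a)}

\begin{lem}\label{l:Kunneth}
For connected admissible $Y_1,\dots,Y_r$, the functor $\bigotimes_i\CC(Y_i)\to\CC(\bigsqcup_iY_i)$ is an equivalence.
\end{lem}

\begin{proof}
Each $Y_i$ is a retract of $Y:=\bigvee_iY_i$, so we may assume that all $Y_i$ equal $Y$. The target is then the category $\CC(Y)$ for the group $G^r$. By Theorem \ref{t:connected}, we must show that the functor $\CB$ for $G^r$ is the $r$-th tensor power of that for $G$. This holds on wedges of circles by Corollary \ref{c:free}, and both sides preserve sifted colimits.
\end{proof}

\sssec{}\label{sss:circle}
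Since $\Rep(G)$ is rigid and $\Rep(G)\otimes\Rep(G)\simeq\Rep(G\times G)$, we have
$$\Rep(G)^{\otimes S^1}\simeq\CO(G)\mmod(\Rep(G)).$$
As $\CO(G)$ is truncated, the functor $\Rep(G)^{\otimes S^1}\to\CC(S^1)$ is always fully faithful. In setting (II) it is an equivalence by Corollary \ref{c:free} and Theorem \ref{t:connected}.

In that setting, $Y\mapsto\Rep(G)^{\otimes Y}$ and $Y\mapsto\CB(Y)\otimes_\bk\sfe$ therefore agree on wedges of circles. Both preserve sifted colimits, so they agree on all pointed connected spaces. Theorem \ref{t:integral}(a) now follows from Theorem \ref{t:connected} and Lemma \ref{l:Kunneth}. \qed

\ssec{Proof of Theorem \ref{t:excision}}

\sssec{}
If $N_G$ is invertible, the assertion follows from Theorem \ref{t:integral}(a). If the spaces are connected, it follows from Theorem \ref{t:connected}. By Lemma \ref{l:Kunneth}, the functor \eqref{e:excision} is then an equivalence whenever both maps out of $Y_0$ are bijective on $\pi_0$.

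\sssec{}
A fully faithful symmetric monoidal functor between rigid categories stays fully faithful after base change, since its right adjoint is continuous and linear over the source. So the pushout squares for which \eqref{e:excision} is fully faithful are closed under pasting.

Any map $Y_0\to Y_1$ factors as a finite sequence of elementary maps, followed by a map that is bijective on $\pi_0$. Here an elementary map either adds an isolated point, or joins two distinct components by an edge. Factoring first one map out of $Y_0$ and then the other, we are reduced to the case where $Y_0\to Y_1$ is elementary.

Adding a point is covered by Lemma \ref{l:Kunneth}. For an edge, the connected case gives $\CC(Y_1)\simeq\CC(Y_0)\otimes_{\Rep(G\times G)}\Rep(G)$. So \eqref{e:excision} becomes
$$\CC(Y_2)\underset{\Rep(G\times G)}\otimes\Rep(G)\to\CC(Y_2\cup\text{edge}).$$
If the ends of the edge lie in distinct components of $Y_2$, this is an equivalence for the same reason. Otherwise $Y_2\cup\text{edge}\simeq Y_2\vee S^1$, and our functor is a base change of $\Rep(G)^{\otimes S^1}\to\CC(S^1)$. It is fully faithful by Sect.~\ref{sss:circle}. \qed

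\ssec{Proof of Theorem \ref{t:main}}

\sssec{}
We recall what is needed from \cite{GKRV}; these results hold over any $\sfe$. Let $\mathcal R$ be a rigid symmetric monoidal DG category with a symmetric monoidal endofunctor $\Phi$. Let $\CM$ be an $\mathcal R$-module category, dualizable as a DG category, with a compatible endofunctor $F$. Form the Hochschild category
$$\mathcal H:=\mathcal R\otimes_{\mathcal R\otimes\mathcal R}\mathcal R,$$
where one of the structure maps is twisted by $\Phi$, and let $\iota:\mathcal R\to\mathcal H$ be the natural functor. Then:

\smallskip
\noindent(i) $\Tr(\Phi,\mathcal R)\simeq\on{End}_{\mathcal H}(\one)$ as algebras \cite[Theorem 3.8.5]{GKRV}.

\smallskip
\noindent(ii) There is an object $\Tr^{\rm enh}\in\mathcal H$ with $\Tr(H_r\circ F,\CM)\simeq\Hom_{\mathcal H}(\one,\iota(r)\otimes\Tr^{\rm enh})$, as modules over the algebra in (i), functorially in $r\in\mathcal R$ \cite[Theorem 4.4.4]{GKRV}.

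\smallskip
\noindent(iii) Let $a\in\mathcal R$ be compact, with a map $\alpha:a\to\Phi(a)$. The trace of the induced endomorphism of $\iota(a)$ acts on $\Tr(F,\CM)$ as the operator induced by $(H_a,\alpha)$ \cite[Propositions 3.4.6 and 4.1.6]{GKRV}.

\sssec{}
Take $\mathcal R=\CC(Y)$ and $\Phi=\CC(\phi)$. We have $Y/\phi=Y\sqcup_{Y\sqcup Y}Y$. So Lemma \ref{l:Kunneth} and Theorem \ref{t:excision} provide a fully faithful symmetric monoidal functor $\mathcal H\to\CC(Y/\phi)$. Define $\on{Sht}$ to be the image of $\Tr^{\rm enh}$. Points (a) and (b) follow from (i) and (ii).

For (c), apply (iii) to $a=V_y$ and the isomorphism $\alpha$ given by $\phi(y)\simeq y$, with $F$ replaced by $H_\CF\circ F$. The induced endomorphism of $\overline{V_y}$ is the monodromy along $\gamma_y$. Its trace is the function $\sigma\mapsto\tr(\sigma(\gamma_y),V)$. \qed

\section{Why finite generation is needed}\label{s:counter}

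In this section we prove Theorem \ref{t:integral}(b). Everything is over an algebraically closed field $k$ of characteristic $p>0$. We regard $A_Y$ as an algebra in $\Rep(G)$.

\ssec{An obstruction}

\begin{lem}\label{l:obstruction}
For $m\geq1$, let $A_m\in\Rep(G)$ be a connective truncated augmented commutative algebra. Suppose that there is a nonzero $x_m\in H^0\Gamma(A_m)$ that lifts to $\tau_{\geq m}A_m$. Then for $A:=\bigotimes_mA_m$, the map $H^0\Gamma(A)\to H^0\Gamma(\Psi^R\Psi(A))$ is not surjective.
\end{lem}

\begin{proof}
The object $\bigoplus_mA_m^+$ is a direct summand of $A$. By left completeness,
$$\bigoplus_m\Psi(\tau_{\geq m}A_m)\simeq\prod_m\Psi(\tau_{\geq m}A_m).$$
So the lifts of the $x_m$ define a section of $\Psi(\bigoplus_mA_m^+)$. All its components are nonzero, since each $A_m$ is truncated. But an element of $H^0\Gamma(\bigoplus_mA_m^+)$ has only finitely many nonzero components.
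\end{proof}

\sssec{}
Let $G=SL_2$ and let $p$ be odd. We will prove:

\begin{prop}\label{p:deep}
For every $n\geq3$ there are a finite $2$-complex $Y_n$ and a nonzero $x\in H^0\Gamma(A_{Y_n})$ that lifts to $\tau_{\geq n-2}A_{Y_n}$.
\end{prop}

Granting this, set $Y:=\bigvee_nY_n$. Then $\Rep(G)^{\otimes Y}$ is the category of modules over $\bigotimes_nA_{Y_n}$. By Lemma \ref{l:obstruction}, the functor \eqref{e:integral} is not an isomorphism on endomorphisms of the unit. The same holds for $Y\times S^1$, of which $Y$ is a retract. By \cite[Theorem 3.8.5]{GKRV}, this proves Theorem \ref{t:integral}(b).

\ssec{Proof of Proposition \ref{p:deep}}

\sssec{}
Set $O:=\CO(G^n)$ and $R:=O^G=\Gamma(O)$. The ring $R$ is a domain of dimension $r:=3n-3$, generated by traces of words \cite{Do}. Let $\fm\subset R$ be the ideal of the trivial representation. We first find words $\gamma_1,\dots,\gamma_r$ such that the functions $s_i:=\tr(\gamma_i)-2$ form a system of parameters of $R_\fm$.

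By induction, it suffices to find a word $\gamma$ such that $\tr(\gamma)-2$ avoids finitely many given primes strictly contained in $\fm$. Lift these primes to representations $\sigma_l$ of the free group over an algebraically closed field $\Omega\supset k$. For each $l$, some word has transcendental trace under $\sigma_l$, so none of its nonzero powers has trace $2$.

Let $L$ be the identity component of the Zariski closure of the image of $(\sigma_l)_l$ in $\prod_lG(\Omega)$. By the above, each function $\tr\circ\on{pr}_l-2$ is nonzero on $L$. Since $L$ is irreducible, so is their product. The images of words are dense in $L$, so the required $\gamma$ exists.

\sssec{}
The preimage of $\fm$ in $G^n$ consists of the tuples
$$\Bigl(1+y_j\begin{pmatrix}uv&-u^2\\v^2&-uv\end{pmatrix}\Bigr)_{1\leq j\leq n}.$$
Its reduced coordinate ring $k[y_ju^2,y_juv,y_jv^2]$ is the ring of invariants of a torus in a polynomial ring. So it is Cohen--Macaulay \cite{Ho1}, and it has dimension $n+1$. By \cite[Prop. III.4.1]{PS}, the local cohomology of a regular ring of characteristic $p$ along a Cohen--Macaulay subscheme is concentrated in the degree equal to the codimension, here $2n-1$.

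Set $t_i:=\tr(\gamma_i)^2-4$, which is a unit multiple of $s_i$ in $R_\fm$. Let $K(t^b)$ be the Koszul complex of $O$ on $t_1^b,\dots,t_r^b$. These complexes form the usual direct system, whose maps in degree $0$ are multiplication by $\prod_it_i$. Its colimit is local cohomology shifted by $r$. After localization at $\fm$, it is therefore concentrated in homological degree $r-(2n-1)=n-2$.

Apply this to the class of $1$ in $K(t^2)$. We find $f\in R\setminus\fm$ such that, for all large $a$, the element
$$x:=f\cdot\prod_it_i^{\,a-1}\in R$$
maps to zero in $H^0\Gamma(\tau_{<n-2}K(t^{a+1}))$. Fix such an $a$ of the form $(q-1)/2$, with $q$ a power of $p$. Let $Y_n$ be the wedge of $n$ circles, with $2$-cells attached along $\gamma_1^q,\dots,\gamma_r^q$.

\sssec{}
The invariant function $\tr(gh)-\tr(g^{-1}h)$ on $G\times G$ vanishes for $h=1$. If $h=g^q$ and $g$ has eigenvalues $z^{\pm1}$, it equals
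$$(z-z^{-1})(z^q-z^{-q})=(\tr(g)^2-4)^{a+1}.$$
The maps $(\gamma_i,\gamma_i^q)$ and $(\gamma_i,1)$ from $S^1\vee S^1$ to $Y_n$ are homotopic. Hence $t_i^{a+1}=0$ in $H^0\Gamma(A_{Y_n})$. So the map $O\to A_{Y_n}$ factors through $K(t^{a+1})$, and the image of $x$ lifts to $\tau_{\geq n-2}A_{Y_n}$.

It remains to see that this image is nonzero. Write $g=c+\xi$, with $c=\tr(g)/2$ and $\xi$ traceless. Then $\xi^2=c^2-1$, so
$$g^q=1+(c-1)^q+(c^2-1)^a\,\xi.$$
Thus $g^q=1$ on the hypersurface $(\tr(g)-2)^a=0$. In other words, this hypersurface maps, over $G$, to the derived fiber of the $q$-th power map. Pulling back along the $\gamma_i$ and taking the tensor product, we get a map $A_{Y_n}\to K(s^a)$ under $O$.

Now $H^0\Gamma(K(s^a))=R/(s_1^a,\dots,s_r^a)$, and $x$ is a unit multiple of $\prod_is_i^{a-1}$ in $R_\fm$. Hochster's monomial theorem \cite{Ho2} says that, for a system of parameters of a Noetherian local ring containing a field, this product does not lie in $(s_1^a,\dots,s_r^a)$. So the image of $x$ is nonzero. \qed

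\begin{rem}
When $N_G$ is not invertible, Theorem \ref{t:connected} fails even for the simply connected space $\bigvee_\infty S^2$. Take $G=PGL_p$ and $\tG=GL_p$, and set
$$A_m:=A_{S^2}^{\otimes m}=k\otimes_{\CO(\tG^m)}k[z_1^{\pm1},\dots,z_m^{\pm1}].$$
By the bar construction, $H^0\Gamma(A_m)$ is the quotient of the Laurent ring by the restrictions of the invariant functions on $\tG^m$ that vanish at the unit. By \cite{Do}, these restrictions are Laurent polynomials in the $z_i^p$. So $\prod_i(z_i-1)$ is nonzero in $H^0\Gamma(A_m)$. It lifts to the $m$-connective object $(A_{S^2}^+)^{\otimes m}$, and Lemma \ref{l:obstruction} applies.
\end{rem}

\begin{thebibliography}{AGKRRV}

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

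\bibitem[AH]{AH} P.~Achar and W.~Hardesty, \emph{Silting complexes of coherent sheaves and the Humphreys conjecture}, arXiv:2106.04268.

\bibitem[AJ]{AJ} H.~H.~Andersen and J.~C.~Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. 269 (1984).

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[Do]{Do} S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).

\bibitem[Fa]{Fa} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003).

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459, revised version.

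\bibitem[GKRV]{GKRV} D.~Gaitsgory, D.~Kazhdan, N.~Rozenblyum and Y.~Varshavsky, \emph{A toy model for the Drinfeld--Lafforgue shtuka construction}, Indag. Math. 33 (2022).

\bibitem[Ho1]{Ho1} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. 96 (1972).

\bibitem[Ho2]{Ho2} M.~Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. 51 (1973).

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, arXiv:1405.1890.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} S.~Kato, \emph{Frobenius splitting of thick flag manifolds of Kac--Moody algebras}, arXiv:1707.03773.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.

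\bibitem[Ma]{Ma} O.~Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990).

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008).

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[Qu]{Qu} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17 (1970).

\bibitem[Se]{Se} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).

\bibitem[To]{To} B.~Totaro, \emph{Hodge theory of classifying stacks}, Duke Math. J. 167 (2018).

\end{thebibliography}

\end{document}
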